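\documentclass[letterpaper]{article}
\usepackage[letterpaper,left=1.4in,right=1.4in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[colorlinks]{hyperref}

\newcommand{\K}{\mathrm{K}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\BPP}{\mathrm{BP}}
\newcommand{\BP}[1]{\mathrm{BP}\langle #1\rangle}
\newcommand{\Erm}{\mathrm{E}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\NK}{\mathrm{NK}}
\newcommand{\Bcyc}{\mathrm{B}^{\mathrm{cyc}}}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\fib}{fib}
\newcommand{\id}{\mathrm{id}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
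\newcommand{\Sph}{\mathbb{S}}
\newcommand{\we}{\simeq}
\newcommand{\iso}{\cong}
\newcommand{\Dhat}{\widehat{D}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\title{On the chromatic failure of Rognes' localization sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For $n>1$, the sequence $\K(\BP{n-1})\to\K(\BP{n})\to\K(\Erm(n))$ is known to be a fiber
sequence at chromatic heights above $n$, and known not to be one rationally. We show that it
fails at every remaining height $1,\dots,n$, and hence $p$-adically. We identify the error at
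height $n$ with a Nil term, compute the lowest homotopy group of the integral error, and prove
that the negative $K$-groups of $\Erm(n)$ vanish.

\paragraph{Mathematics Subject Classification 2020.}
Primary: 19D55, 55P43. Secondary: 19D35, 55N22, 55P60.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The subject of this paper is the effect on algebraic $K$-theory of inverting $v_n$ in a
truncated Brown--Peterson spectrum. Fix a prime $p$. The $\EE_1$-ring $\BP{n}$ and its
localization, the Johnson--Wilson spectrum $\Erm(n)$, have coefficients
\[
 \pi_*\BP{n}\iso\Zp[v_1,\dots,v_n],\qquad \pi_*\Erm(n)\iso\Zp[v_1,\dots,v_{n-1},v_n^{\pm1}],
\]
with $|v_i|=2p^i-2$. As $\BP{n-1}$ is the cofiber of $v_n$ on $\BP{n}$, transfer and
localization give maps
\begin{equation}\label{eq:local}
 \K(\BP{n-1})\to\K(\BP{n})\to\K(\Erm(n))
\end{equation}
with canonically null composite. The same is true for the $p$-completed rings, and the following
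question is part of the program of Ausoni and Rognes~\cite{AR}.

\begin{question}[Rognes]
Do the maps
\begin{equation}\label{eq:complete}
 \K(\BP{n-1}_p)\to\K(\BP{n}_p)\to\K(\Erm(n)_p)
\end{equation}
form a fiber sequence?
\end{question}

They do for $n=0$ by Quillen~\cite{Q} and for $n=1$ by Blumberg and Mandell~\cite{BM}. Antieau,
Barthel, and Gepner~\cite{ABG} proved that they do not for $n>1$. Their obstruction lies in
rational Hochschild homology, so it is a statement about chromatic height $0$. In the other
direction, the purity theorem of Land, Mathew, Meier, and Tamme implies that the sequences become
fiber sequences after localization at a telescope $T(i)$ with $i>n$~\cite[Corollary~D]{LMMT}.

These results leave open the heights $1,\dots,n$. They do not even exclude that the error is a
rational spectrum, in which case it would be invisible to calculations with finite coefficients
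such as those of~\cite{AR,HW,AK}. We settle all of these heights. Call the cofiber of the map
from the cofiber of the transfer to the third term the \emph{defect} of the sequence. We write
$D$ for the defect of~\eqref{eq:local} and $\Dhat$ for that of~\eqref{eq:complete}. As
in~\cite{ABG}, the sequences always carry their canonical nullhomotopies, so that being a fiber
sequence means having zero defect.

\begin{theorem}\label{thm:main}
Let $p$ be any prime and let $n>1$. For $1\le i\le n$, the Morava $K$-theories $K(i)_*D$ and
$K(i)_*\Dhat$ have infinite rank over $K(i)_*$. For $i\ge1$, each of~\eqref{eq:local}
and~\eqref{eq:complete} is a fiber sequence after $T(i)$-localization, or after
$K(i)$-localization, if and only if $i>n$.
\end{theorem}

\begin{corollary}\label{cor:main}
For $n>1$, neither sequence becomes a fiber sequence after $p$-completion of the $K$-theory
spectra, or after tensoring with any non-zero finite $p$-local spectrum.
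\end{corollary}

The proof has two parts. For $i<n$ we adapt the strategy of~\cite{ABG}, in which units provide
$K$-theory classes and K\"ahler differentials detect them. Applying the Bousfield--Kuhn functor
to the units of $\Erm(n)$, we find classes in $K(i)_*\K(\Erm(n))$ whose traces are represented by
the forms $d(v_n^{-k})$. These have poles of unbounded order along $v_n=0$, whereas $\BP{n-1}$
accounts only for poles of bounded order.

This cannot work for $i=n$, because the defect in topological Hochschild homology is
$K(n)$-acyclic. At that height we determine the defect instead. Let $\Sph[s_a]$ be the free
$\EE_1$-ring on a class of degree $a$, and put $X[s_a]=X\otimes\Sph[s_a]$.

\begin{theorem}\label{thm:nil}
For $n>1$ there is an equivalence
\[
 L_{T(n)}D\we L_{T(n)}\cofib\bigl(\K(\BP{n-1})\to\K(\BP{n-1}[s_{2-2p^n}])\bigr).
\]
\end{theorem}

The point is that, $T(n-1)$-locally and near $v_n=0$, the ring $\BP{n}$ behaves like a
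polynomial algebra over $\BP{n-1}$. We then show that the right-hand side contains the analogous
Nil term for a variable of degree zero. That term is non-zero by an argument of Burklund, Hahn,
Levy, and Schlank~\cite[Section~3]{BHLS}.

Our last theorem locates the first degree in which~\eqref{eq:local} fails. Its first part
answers the question with which~\cite{ABG} ends; see also~\cite[Example~4.7]{AGH}.

\begin{theorem}\label{thm:low}
Let $n>1$.
\begin{enumerate}
\item The negative $K$-groups of $\Erm(n)$ and of $\Erm(n)_p$ vanish.
\item For $j\le2p-2$ we have $\K_j(\Erm(n))\iso\K_j(\Zp)\oplus\K_{j-1}(\Zp)$.
\item We have $\pi_jD=0$ for $j\le 2p-2$, while
\[
 \pi_{2p-1}D\iso\pi_{2p-2}\Erm(n)\big/\pi_{2p-2}\BP{n}
\]
is a free $\Zp$-module of countably infinite rank.
\end{enumerate}
\end{theorem}

The proof applies the d\'evissage of~\cite{BM,BL,AGH} to the connective cover of a matrix ring
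over $\Erm(n)$, in place of $\BP{n}$.

\paragraph{Outline.}
Section~\ref{sec:defect} fixes the rings and recalls localization and purity.
Sections~\ref{sec:units} and~\ref{sec:kahler} contain the trace calculations needed below height
$n$. Theorem~\ref{thm:nil} is proved in Section~\ref{sec:fiber}, and the resulting Nil term is
studied in Section~\ref{sec:nil}. Section~\ref{sec:devissage} proves Theorem~\ref{thm:low}. We
assemble the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main} in
Section~\ref{sec:rognes}.

\paragraph{Notation.}
We work with $\infty$-categories. For an $\EE_1$-ring $X$, we write $\Mod_X$ for its right
modules, $\Perf(X)$ for the compact ones, and $\Map_X$ for mapping spectra. The product in an
endomorphism ring is composition. Connective and nonconnective algebraic $K$-theory are $\K$ and
$\KK$; they agree $T(i)$-locally for $i\ge1$. Tensor products of $K(i)$-homology groups are over
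$K(i)_*$. At $p=2$, the deviation of $K(i)$ from commutativity factors through an operation of
odd degree~\cite{Wu}. We only use products on spectra with even $K(i)$-homology, where this
deviation vanishes.

\section{The defect of a localization sequence}\label{sec:defect}

Let $\BPP$ be the $\EE_4$-ring of Basterra and Mandell~\cite{BaM}, and let $v_1,v_2,\dots$ be any
homogeneous polynomial generators of $\BPP_*$. For the rest of the paper,
\[
 n>1,\qquad m=n-1,\qquad d=|v_n|=2p^n-2,
\]
and $R\to B$ is a map of $\EE_1$-$\BPP$-algebras whose unit maps induce isomorphisms
\[
 \BPP_*/(v_{n+1},v_{n+2},\dots)\iso\pi_*R,\qquad \BPP_*/(v_n,v_{n+1},\dots)\iso\pi_*B.
\]
Such maps are constructed in~\cite[Section~5]{ABG}. We put $E=R[v_n^{-1}]$. The theorems of the
introduction hold for every such choice of $\BP{n}=R$, $\BP{n-1}=B$, and $\Erm(n)=E$.

The action of $\BPP$ gives a natural map $v_n\colon\Sigma^dX\to X$ for $X\in\Mod_R$, whose
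cofiber for $X=R$ is $B$. Restriction and extension of scalars therefore give
$\Perf(\BPP)$-linear functors
\[
 \Perf(B)\to\Perf(R)\to\Perf(E)
\]
with zero composite.

\begin{definition}
For a localizing invariant $F$, let $D^F$ be the total cofiber of the square
\[
 \xymatrix{F(B)\ar[r]\ar[d]&F(R)\ar[d]\\ 0\ar[r]&F(E).}
\]
Define $\Dhat^F$ in the same way from $B_p$, $R_p$, and $E_p$. We set $D=D^{\KK}$ and
$\Dhat=\Dhat^{\KK}$.
\end{definition}

We will see in Section~\ref{sec:devissage} that $\K=\KK$ on all six rings, so this agrees with
the introduction. Since $B\otimes_RR_p\we B_p$, base change gives a map $D^F\to\Dhat^F$, natural
in $F$. We use this map to study $\Dhat$, because $E_p$ is larger than $R_p[v_n^{-1}]$.

We need three results from the literature.

\begin{theorem}[{\cite[Theorem~2.11 and its proof]{ABG}}]\label{thm:abg}
Let $X$ be an $\EE_1$-ring, and let $r\in\pi_*X$ be a homogeneous element whose powers satisfy the
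right Ore condition. The kernel of $\Perf(X)\to\Perf(X[r^{-1}])$ is the thick subcategory
generated by $X/r$, and there is a fiber sequence
$\KK(\End_X(X/r))\to\KK(X)\to\KK(X[r^{-1}])$.
\end{theorem}

Put $A=\End_R(B)$. Left multiplication is a ring map $B\to A$ through which the transfer factors,
and the theorem gives
\begin{equation}\label{eq:DA}
 D\we\Sigma\cofib\bigl(\KK(B)\to\KK(A)\bigr).
\end{equation}

\begin{theorem}[{\cite[Purity Theorem and Corollary~E]{LMMT}, with~\cite{CMNN}}]\label{thm:purity}
Let $i\ge2$.
\begin{enumerate}
\item A map of $\EE_1$-rings that is both a $T(i-1)$-equivalence and a $T(i)$-equivalence induces
an equivalence on $L_{T(i)}\KK$.
\item For a connective $\EE_1$-ring $X$, the map $\K(X)\to\TC(X)$ is a $T(i)$-equivalence.
\end{enumerate}
\end{theorem}

The third result is that $\BPP\otimes T(i)$ and $K(i)$ are Bousfield
equivalent~\cite[Section~1]{Ho}. We use it in the following form.

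\begin{lemma}\label{lem:hovey}
Let $Z$ be a left or right module over a ring spectrum that receives a map of homotopy ring
spectra from $\BPP$. If $Z$ is $K(i)$-acyclic, where $i\geq 1$, then it is $T(i)$-acyclic.
\end{lemma}

\begin{proof}
The spectrum $Z$ is a retract of $\BPP\otimes Z$.
\end{proof}

\section{Units and trace}\label{sec:units}

Let $X$ be any $\EE_1$-ring. The spectrum $\THH(X)$ is the realization of the cyclic bar
construction $\Bcyc_\bullet X$, and we write $F_s$ for its $s$-skeleton. Thus $F_0=X$ and
$F_1/F_0\we\Sigma X\otimes\overline X$, where $\overline X$ is the cofiber of the unit.

Let $G=\GL_1(X)$, modeled as a topological group. By~\cite[Definition~3.4 and
Proposition~3.5]{ABG}, the composite
$\Sigma^\infty_+\mathrm{B}G\to\KK(X)\to\THH(X)$ of the units map and the trace is the realization
of a simplicial map
\begin{equation}\label{eq:simplicial}
 \Sigma^\infty_+\mathrm{B}_\bullet G\to\Sigma^\infty_+\Bcyc_\bullet G\to\Bcyc_\bullet X.
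\end{equation}
The first arrow is $g\mapsto(g^{-1},g)$ in simplicial degree $1$, and the second is induced by the
ring map $\Sigma^\infty_+G\to X$.

For $i\ge1$, the Bousfield--Kuhn functor $\Phi$ takes pointed spaces to $T(i)$-local spectra and
satisfies $\Phi\Omega^\infty\we L_{T(i)}$. Its homotopy groups with coefficients in a finite
complex of type $i$ are the $v_i$-periodic homotopy groups of the space~\cite[Theorem~1.1]{Ku}.
In particular, $\Phi$ preserves finite products and depends only on the base point component.
Applying $\Phi$ to spaces of units is familiar from Rezk's logarithm~\cite{Re}.

\begin{proposition}\label{prop:units}
Let $i\ge1$ and $x\in K(i)_aX$. There is a class in $K(i)_{a+1}\KK(X)$ whose trace lifts to a
class in $K(i)_{a+1}F_1$ with image $1\otimes\overline x$ in
$K(i)_{a+1}(F_1/F_0)\iso K(i)_a(X\otimes\overline X)$.
\end{proposition}

\begin{proof}
The $1$-skeleton of $\mathrm{B}G$ is $\Sigma G$, where $G$ is based at $1$.
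Restrict~\eqref{eq:simplicial} to $1$-skeleta, and then to the summand $\Sigma^\infty\Sigma G$ of
$\Sigma^\infty_+\Sigma G$. By adjunction we obtain a commutative diagram of pointed spaces
\[
 \xymatrix{
 G\ar[r]\ar[d]&\Omega^{\infty+1}F_1\ar[r]\ar[d]&\Omega^\infty(X\otimes\overline X)\\
 \Omega^{\infty+1}\KK(X)\ar[r]&\Omega^{\infty+1}\THH(X).&}
\]
The pointed map $G\to\Omega^\infty X$, $g\mapsto g-1$, is an equivalence on base point
components, so it identifies $\Phi G$ with $L_{T(i)}X$. As $T(i)$-localization does not change
$K(i)$-homology, it suffices to show that $\Phi$ takes the top row to the localization of the map
$\lambda\colon X\to X\otimes\overline X$, $x\mapsto1\otimes\overline x$.

The top row is the composite
\[
 G\xrightarrow{(\mathrm{inv},\id)}G\times G\xrightarrow{\ \mu\ }\Omega^\infty(X\otimes\overline X),
 \qquad \mu(h,g)=h\otimes\overline g.
\]
The map $\mu$ factors through $G_+\wedge G$, so its restriction to $G\times1$ is null. Its
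restriction to $1\times G$ is $g\mapsto(\Omega^\infty\lambda)(g-1)$. Hence $\Phi\mu$ has
components $(0,L_{T(i)}\lambda)$ on $\Phi(G\times G)\we\Phi G\oplus\Phi G$. Its composite with
$(\Phi(\mathrm{inv}),\id)$ is $L_{T(i)}\lambda$.
\end{proof}

\section{K\"ahler differentials in Morava $K$-theory}\label{sec:kahler}

The calculations in this section are of a standard kind; compare McClure--Staffeldt~\cite{MS} and
Ausoni--Richter~\cite{AuRi}. We include proofs because our rings are only $\EE_1$. We use the
same symbol for a homotopy class and its Hurewicz image.

\begin{lemma}\label{lem:etale}
Let $X$ be an $\EE_1$-$\BPP$-algebra with $\pi_*X=\BPP_*/(v_{r+1},v_{r+2},\dots)$. For
$1\le i\le r$,
\[
 K(i)_*X\iso K(i)_*\BPP/(v_{r+1},v_{r+2},\dots),
\]
and this ring is an increasing union of non-zero finite free \'etale algebras over the polynomial
ring $K(i)_*[v_{i+1},\dots,v_r]$. For $i>r$, every $X$-module is $T(i)$-acyclic.
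\end{lemma}

\begin{proof}
We have $K(i)_*\BPP=K(i)_*[t_1,t_2,\dots]$. In this ring $v_j=0$ for $j<i$, the class $v_i$ is a
unit of $K(i)_*$, and the right unit formula~\cite[Sections~4.3 and~6.1]{Ra} gives
\[
 v_{i+k}=c_k\bigl(v_it_k^{p^i}-v_i^{p^k}t_k\bigr)+g_k,\qquad
 c_k\in\FF_p^\times,\quad g_k\in K(i)_*[t_1,\dots,t_{k-1}].
\]
A change of the generators $v_j$ only alters $c_k$ and $g_k$. Thus $K(i)_*\BPP$ is obtained from
the polynomial ring $K(i)_*[v_{i+1},v_{i+2},\dots]$ by successively adjoining roots of monic
polynomials with invertible derivative. For $i\le r$ it follows that $v_{r+1},v_{r+2},\dots$ is
a regular sequence in $K(i)_*\BPP$. The spectral sequence
$\mathrm{Tor}^{\BPP_*}(K(i)_*\BPP,\pi_*X)\Rightarrow K(i)_*X$ is then concentrated on the
$0$-line, which proves the first assertion.

For $i>r$, the class $v_i$ is both zero and invertible in $K(i)_*X$. So $X$ and its modules are
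$K(i)$-acyclic, and Lemma~\ref{lem:hovey} applies.
\end{proof}

Fix $1\le i<n$. For $X\in\{B,R,E\}$, let $\Omega^s_X$ be the module of $s$-forms of $K(i)_*X$
over $K(i)_*$. By the lemma, $\Omega^1_B$ is free on $dv_{i+1},\dots,dv_{n-1}$ and $\Omega^1_R$
is free on $dv_{i+1},\dots,dv_n$. Moreover, $v_n$ is not a zero-divisor in $K(i)_*R$, the
quotient is $K(i)_*B\ne0$, and $\Omega^s_E=\Omega^s_R[v_n^{-1}]$.

The cyclic bar construction is symmetric monoidal, so $\Bcyc_\bullet X$ is a module over
$\Bcyc_\bullet\BPP$ and hence, through the degeneracies, over $\BPP$. On $\THH(X)$ this is the
$\BPP$-module structure that comes from the action of $\Perf(\BPP)$ on $\Perf(X)$.

\begin{proposition}\label{prop:collapse}
For $1\le i<n$ and $X\in\{B,R,E\}$, the skeleton filtration of $K(i)_*\THH(X)$ has $s$-th graded
piece $\Omega^s_X$, compatibly with $R\to E$ and with multiplication by $v_n$. The trace of the
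class constructed from $x$ in Proposition~\ref{prop:units} is represented by $dx\in\Omega^1_X$.
\end{proposition}

\begin{proof}
The skeleton filtration gives the B\"okstedt spectral sequence, whose $\Erm^2$-term is the
Hochschild homology of $K(i)_*X$ over $K(i)_*$. This algebra is even and is a filtered colimit of
smooth algebras. The Hochschild--Kostant--Rosenberg theorem gives $\Erm^2_s\iso\Omega^s_X$, with
$1\otimes\overline x$ corresponding to $dx$.

It remains to see that the differentials vanish. The corresponding spectral sequence for
$\BPP_*\THH(\BPP)$ is multiplicative. Its $\Erm^2$-term $\Omega^*_{\BPP_*\BPP/\BPP_*}$ is
generated in filtrations $0$ and $1$, so it collapses. By Lemma~\ref{lem:etale}, its image
generates $\Omega^*_X$ as a module over $K(i)_*$ if $X$ is $B$ or $R$, and over
$K(i)_*[v_n^{\pm1}]$ if $X=E$. The differentials are linear over these rings, so they are zero.
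\end{proof}

\section{The $K$-theory fiber at height $n$}\label{sec:fiber}

In this section $L$ denotes $L_{T(m)}$, where $m=n-1\ge1$. By purity, $L_{T(n)}\KK(A)$ depends
only on $LA$, and our aim is to identify this ring.

\subsection{Localization along the diagonal}

By Lemma~\ref{lem:etale}, the ring $\Gamma=K(m)_*B$ is a union of finite \'etale
$K(m)_*$-algebras. \'Etaleness of this kind is what underlies the rigidity theorems of Hopkins,
Miller, and Goerss~\cite{GH}. We use it through an explicit bimodule, which avoids obstruction
theory.

Let $U\subseteq\BPP_*\BPP$ be the set of homogeneous elements whose image under the multiplication
$\BPP_*\BPP\to\BPP_*$ is a power of $v_m$. It is countable and multiplicatively closed. Choose a
sequence $z_1,z_2,\dots$ in $U$ in which every element occurs infinitely often.

\begin{definition}
Let $X$ and $Y$ be $\EE_1$-rings with maps of homotopy ring spectra from $\BPP$. Since
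$X\otimes Y$ is the free $(X,Y)$-bimodule on one generator, the image of $z_k$ in
$\pi_*(X\otimes Y)$ determines a bimodule self-map of degree $|z_k|$. Let $M(X,Y)$ be the colimit
of the sequence of bimodules
\[
 X\otimes Y\xrightarrow{z_1}\Sigma^{-|z_1|}X\otimes Y\xrightarrow{z_2}
 \Sigma^{-|z_1|-|z_2|}X\otimes Y\to\cdots.
\]
The maps $X\to M(X,Y)$ and $Y\to M(X,Y)$ given by acting on $1\otimes1$ are the \emph{left unit}
and the \emph{right unit}.
\end{definition}

By construction, $B\otimes_RM(R,B)\we M(B,B)$ as bimodules under $B\otimes B$.

\begin{lemma}\label{lem:diagonal}
Both units $B\to M(B,B)$ are $T(m)$-equivalences. More generally, suppose that $\BPP\to Y$ kills
$v_j$ for all $j>m$ and that $K(m)_*Y$ is even and commutative. Then the right unit
$Y\to M(B,Y)$ is a $T(m)$-equivalence.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hovey}, applied to the cofibers, it is enough to compute $K(m)$-homology. We
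have $K(m)_*M(B,Y)=U^{-1}(\Gamma\otimes K(m)_*Y)$. The map $K(m)_*\BPP\to K(m)_*Y$ factors through
$\Gamma$, so this is the base change of $U^{-1}(\Gamma\otimes\Gamma)$ along $\Gamma\to K(m)_*Y$.
All the assertions therefore follow if multiplication induces an isomorphism
$U^{-1}(\Gamma\otimes\Gamma)\iso\Gamma$. The elements of $U$ map to units of $\Gamma$, so we must
show that $U^{-1}J=0$, where $J$ is the kernel of $\Gamma\otimes\Gamma\to\Gamma$.

Let $\tau_k\in J$ be the image of $t_k\in\pi_*(\BPP\otimes\BPP)$. The left $\BPP$-module
$\BPP\otimes\BPP$ is free on the monomials in the $t_k$, and $K(m)_*(\BPP\otimes\BPP)$ surjects
onto $\Gamma\otimes\Gamma$. So the $\tau_k$ generate $\Gamma\otimes\Gamma$ as an algebra over
$\Gamma\otimes1$, and hence generate the ideal $J$.

The ring $(\Gamma\otimes\Gamma)/(v_m-1)$ is a union of finite products of finite fields. In it we
have $\tau_k^{1+a}=\tau_k$ for some $a>0$, which we may take divisible by $p^m-1$. By homogeneity,
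$\tau_k^{1+a}=v_m^b\tau_k$ in $\Gamma\otimes\Gamma$, where $b=a|t_k|/|v_m|$. Thus $\tau_k$ is
annihilated by $v_m^b-t_k^a$, which belongs to $U$.
\end{proof}

A first consequence is redshift for $B$. For $\EE_3$-$\mathrm{MU}$-algebra forms this is due to
Hahn and Wilson~\cite{HW}, and for $\EE_1$-$\mathrm{MU}$-algebra forms to
Angelini-Knoll~\cite{AK}. In our setting we deduce it from a theorem of Yuan.

\begin{corollary}\label{cor:redshift}
We have $K(n)_*\KK(B)\ne0$.
\end{corollary}

\begin{proof}
Let $\Erm_m$ be the Landweber exact theory with coefficients
$\ZZ_p[\![u_1,\dots,u_{m-1}]\!][\beta^{\pm1}]$, where $v_j\mapsto u_j\beta^{p^j-1}$ for $j<m$,
$v_m\mapsto\beta^{p^m-1}$, and $v_j\mapsto0$ for $j>m$. It is a Lubin--Tate theory of height $m$,
hence a $T(m)$-local $\EE_\infty$-ring~\cite{GH}, and $K(m)_*\Erm_m$ is even and commutative. By
Lemma~\ref{lem:diagonal}, the $(B,\Erm_m)$-bimodule $LM(B,\Erm_m)$ is free of rank one over
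$\Erm_m$. It therefore defines a map $\KK(B)\to\KK(\Erm_m)$ that takes $[B]$ to the unit.

By~\cite[Theorem~A]{Y}, the ring spectrum $\KK(\Erm_m)$ is not $T(n)$-acyclic. A ring spectrum is
$T(n)$-acyclic exactly when it is $K(n)$-acyclic~\cite[Lemma~2.3]{LMMT}. So the unit of
$K(n)_*\KK(\Erm_m)$ is non-zero, and so is the class of $[B]$.
\end{proof}

\subsection{Comparison with a polynomial algebra}

Write $B[t]=B[s_d]$. A $B[t]$-module is the same as a pair $(Y,\phi)$ with $Y\in\Mod_B$ and
$\phi\colon\Sigma^dY\to Y$ a $B$-module map. Let $\iota Y=(Y,0)$. Then
\begin{equation}\label{eq:iota}
 \Map_{B[t]}\bigl((Y,\phi),\iota Z\bigr)\we\Map_B(\cofib\phi,Z).
\end{equation}
Let $A'=\End_{B[t]}(\iota B)$, and let $\rho\colon A'\to\End_B(B)=B$ be the forgetful ring map.

\begin{proposition}\label{prop:split}
The map $L_{T(n)}\KK(B)\to L_{T(n)}\KK(A)$ admits a retraction, and
\[
 L_{T(n)}D\we L_{T(n)}\cofib\bigl(\KK(A')\xrightarrow{\rho}\KK(B)\bigr).
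\]
\end{proposition}

\begin{proof}
Let $M=M(R,B)$, and define an exact functor
\[
 \Theta\colon\Perf(R)\to\Mod_{B[t]},\qquad \Theta(X)=\bigl(L(X\otimes_RM),\,L(v_n\otimes\id)\bigr).
\]
The underlying $B$-module of $\Theta(B)$ is $LM(B,B)$, which the right unit identifies with $LB$.
A $B$-module map $\Sigma^dLB\to LB$ is determined up to homotopy by its value on $1$, and the
structure map of $\Theta(B)$ takes $1\otimes1$ to $v_n\otimes1=0$. So we may choose an equivalence
$\Theta(B)\we\iota LB$ that takes $1\otimes1$ to $1$. We obtain a commutative diagram of
$\EE_1$-rings
\begin{equation}\label{eq:rings}
\begin{gathered}
 \xymatrix{
 B\ar[r]&A\ar[r]^-{\Theta}&\End_{B[t]}(\iota LB)\ar[d]&A'\ar[l]_-{L}\ar[d]^{\rho}\\
 &&\End_B(LB)&B.\ar[l]_-{L}}
\end{gathered}
\end{equation}
By~\eqref{eq:iota}, the two maps labeled $L$ are the $T(m)$-localizations of
$B\oplus\Sigma^{-d-1}B$ and of $B$. Evaluation at $1\otimes1$ identifies the composite
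$B\to A\to\End_B(LB)$ with the left unit $B\to LM(B,B)$, so this composite is a
$T(m)$-equivalence as well.

We claim that the map labeled $\Theta$ is a $T(m)$-equivalence. It is the case $X=B$ of the
transformation
\[
 \gamma_X\colon\Map_R(X,B)\to\Map_{B[t]}(\Theta(X),\Theta(B))
\]
of exact functors of $X\in\Perf(R)$, so it suffices to treat $X=R$. The class $1\otimes1$ defines
a map $j\colon B[t]\to\Theta(R)$. On the cofibers of the structure maps, $j$ induces the right
unit $B\to L(B\otimes_RM)\we LM(B,B)$, a $T(m)$-equivalence. By~\eqref{eq:iota},
\[
 j^*\colon\Map_{B[t]}(\Theta(R),\Theta(B))\to\Map_{B[t]}(B[t],\Theta(B))\we LM(B,B)
\]
is an equivalence. The composite $j^*\gamma_R\colon B\to LM(B,B)$ is the left unit. The claim
follows from Lemma~\ref{lem:diagonal}.

Every ring in~\eqref{eq:rings} is, as a spectrum, a finite extension of shifts of $B$ or $LB$.
So all of them are $T(n)$-acyclic by Lemma~\ref{lem:etale}. By Theorem~\ref{thm:purity}(1), the
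functor $L_{T(n)}\KK$ inverts the four $T(m)$-equivalences just found. The diagram thus yields
maps
\[
 L_{T(n)}\KK(B)\xrightarrow{f}L_{T(n)}\KK(A)\we L_{T(n)}\KK(A')\xrightarrow{\rho}L_{T(n)}\KK(B)
\]
whose composite is an equivalence. Hence $\cofib\rho\we\Sigma\cofib f$, which is $L_{T(n)}D$
by~\eqref{eq:DA}.
\end{proof}

\subsection{The projective line}

For an integer $a$, put $\NK^{(a)}=\cofib\bigl(\KK(B)\to\KK(B[s_a])\bigr)$. The next lemma is a
graded form of the classical relation between nilpotent endomorphisms and the $K$-theory of a
polynomial ring. More general statements are due to Land and Tamme~\cite{LT}; we give the short
proof of the case we need.

\begin{lemma}\label{lem:P1}
The cofiber of $\rho\colon\KK(A')\to\KK(B)$ is $\NK^{(-d)}$.
\end{lemma}

\begin{proof}
Let $\mathcal Q$ be the $\infty$-category of quadruples $(X,Y,f,g)$, where $f\colon X\to Y$ and
$g\colon\Sigma^dX\to Y$ are maps of $B$-modules. It is compactly generated, and an object is
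compact exactly when $X$ and $Y$ are. The full subcategory where $f$ is invertible is
$\Mod_{B[t]}$, and the one where $g$ is invertible is $\Mod_{B[s_{-d}]}$.

The compact object $Z=(B,B,\id,0)$ corresponds to $\iota B$, so its endomorphism ring is $A'$.
The spectrum of maps from $Z$ to $(X,Y,f,g)$ is the fiber of
\[
 X\oplus Y\to Y\oplus\Sigma^{-d}Y,\qquad(x,y)\mapsto(fx-y,gx),
\]
which is the fiber of $g\colon X\to\Sigma^{-d}Y$. The right orthogonal of $Z$ is therefore
$\Mod_{B[s_{-d}]}$, and localization gives a fiber sequence
\[
 \KK(A')\to\KK(\mathcal Q^\omega)\to\KK(B[s_{-d}]).
\]
By additivity, the functors $Y\mapsto(0,Y,0,0)$ and $(X,Y,f,g)\mapsto X$ give a second fiber
sequence $\KK(B)\to\KK(\mathcal Q^\omega)\to\KK(B)$. The first of these functors is left adjoint
to $(X,Y,f,g)\mapsto Y$, so its composite with the localization is extension of scalars along
$B\to B[s_{-d}]$. Dividing the last two terms of the first sequence by this copy of $\KK(B)$
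gives a fiber sequence $\KK(A')\to\KK(B)\to\NK^{(-d)}$ whose first map is $\rho$.
\end{proof}

Proposition~\ref{prop:split} and Lemma~\ref{lem:P1} together prove Theorem~\ref{thm:nil}.

\section{Nil terms}\label{sec:nil}

\begin{proposition}\label{prop:nil}
For every even integer $a$, the $K(n)_*$-module $K(n)_*\NK^{(a)}$ has infinite rank.
\end{proposition}

The proof combines periodicity with two known ideas. Splitting off weights by a root of order
prime to $p$ is a method of Ausoni, Bay{\i}nd{\i}r, and Moulinos~\cite{ABM}. The cofiber sequence
in the last step is the one behind the failure of $\mathbb A^1$-invariance
in~\cite[Section~3]{BHLS}.

\begin{lemma}\label{lem:periodic}
The spectrum $L_{T(n)}\NK^{(a)}$ depends only on $a$ modulo $2p^m-2$.
\end{lemma}

\begin{proof}
Let $a'=a+2p^m-2$. The class $v_ms_a$ defines a ring map $\Sph[s_{a'}]\to\BPP\otimes\Sph[s_a]$.
Tensoring with $B$ and composing with the ring map $B\otimes\BPP\to B$ gives a ring map
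$B[s_{a'}]\to B[s_a]$ under $B$. On the summand indexed by the $k$-th power of the variable, it is
multiplication by $v_m^k$. So it is a $K(m)$-equivalence, and hence a $T(m)$-equivalence by
Lemma~\ref{lem:hovey}. Both rings are $T(n)$-acyclic, and Theorem~\ref{thm:purity}(1) applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nil}]
By Lemma~\ref{lem:periodic} we may assume that $a\ge0$. Since $T(n)$-localization factors through
$p$-completion, we regard a cyclotomic spectrum as a spectrum $Z$ with circle action and one
equivariant Frobenius $Z\to Z^{tC_p}$. For bounded below $Z$, put
\[
 \Psi(Z)=L_{T(n)}\TC(\THH(B)\otimes Z).
\]
The functor $\Psi$ is exact and inverts isomorphisms on mod $p$ homology.

The grading of $\Sph[s_a]$ by powers of the variable gives an equivariant decomposition
$\THH(\Sph[s_a])=\bigoplus_{w\ge0}H_a(w)$, with $H_a(0)=\Sph$, in which the Frobenius maps
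$H_a(w)$ to $H_a(pw)^{tC_p}$. This structure is natural in graded
$\EE_1$-rings~\cite[Section~3 and Appendix~A]{AMMN}. Call a set $W$ of positive integers
\emph{saturated} if $w\in W\Leftrightarrow pw\in W$. For such a set,
$H_a(W)=\bigoplus_{w\in W}H_a(w)$ is a cyclotomic summand. Since $\THH$ is symmetric monoidal,
Theorem~\ref{thm:purity}(2) gives
\[
 \Psi(\Sph)\we L_{T(n)}\KK(B),\qquad \Psi(H_a(\ZZ_{>0}))\we L_{T(n)}\NK^{(a)}.
\]

For $c\ge1$, let $\psi_c\colon\Sph[s_{ca}]\to\Sph[s_a]$ be the ring map with
$s_{ca}\mapsto s_a^c$. It multiplies weights by $c$. As $a$ is even, the integral homology of
$\THH(\Sph[s_a])$ is $\HH_*(\ZZ[s])=\Omega^*_{\ZZ[s]/\ZZ}$, which in weight $w>0$ has basis $s^w$
and $s^{w-1}ds$. In these bases $\psi_c$ is given by
\begin{equation}\label{eq:psi}
 s^w\mapsto s^{cw},\qquad s^{w-1}ds\mapsto c\,s^{cw-1}ds.
\end{equation}
If $p\nmid c$ and $W$ is saturated, then $cW$ is saturated, and~\eqref{eq:psi} shows that
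\begin{equation}\label{eq:roots}
 \Psi(H_{ca}(W))\we\Psi(H_a(cW)).
\end{equation}

First take $c=p^m-1$ and $W=\ZZ_{>0}$. Then~\eqref{eq:roots} makes $L_{T(n)}\NK^{(ca)}$ a retract
of $L_{T(n)}\NK^{(a)}$. As $ca$ is divisible by $2p^m-2$, Lemma~\ref{lem:periodic} reduces us to
the case $a=0$.

Next take $W=\{1,p,p^2,\dots\}$ and let $Z=H_0(W)$. The sets $cW$ with $p\nmid c$ are disjoint.
By~\eqref{eq:roots}, every finite sum of copies of $\Psi(Z)$ is a retract of
$L_{T(n)}\NK^{(0)}$. It remains to prove that $K(n)_*\Psi(Z)\ne0$.

The map $\psi_p$ induces a cyclotomic endomorphism of $Z$. The ring map $\Sph[s_0]\to\Sph$ with
$s_0\mapsto1$ induces a cyclotomic map $\varepsilon\colon Z\to\Sph$ with
$\varepsilon\psi_p\we\varepsilon$, and so a map $\cofib(1-\psi_p)\to\Sph$. This map is an
isomorphism on mod $p$ homology. Indeed, $\psi_p$ shifts the basis $s,s^p,s^{p^2},\dots$ of the
homology of $Z$ in degree $0$, so there $1-\psi_p$ is injective and $\varepsilon$ identifies its
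cokernel with $\FF_p$. In degree $1$, the map $\psi_p$ is zero mod $p$ by~\eqref{eq:psi}. We
obtain a cofiber sequence
\[
 \Psi(Z)\xrightarrow{1-\psi_p}\Psi(Z)\to L_{T(n)}\KK(B).
\]
By Corollary~\ref{cor:redshift}, $\Psi(Z)$ cannot be $K(n)$-acyclic.
\end{proof}

\section{D\'evissage for the Johnson--Wilson spectrum}\label{sec:devissage}

This section contains the proof of Theorem~\ref{thm:low}. It does not depend on
Sections~\ref{sec:units}--\ref{sec:nil}.

\subsection{A connective matrix ring}

Let $q=2p-2$ and $N=(p^n-1)/(p-1)$, so that $d=qN$. The ring
\[
 S=\pi_*E/(v_n-1)=\Zp[v_1,\dots,v_{n-1}]
\]
is $\ZZ/N$-graded, with $v_i$ in weight $w_i=|v_i|/q$. The quotient map identifies $\pi_{qk}E$
with the weight $k$ part $S_k$. Put
\[
 P=\bigoplus_{j=0}^{N-1}\Sigma^{qj}E,\qquad C=\tau_{\ge0}\End_E(P),\qquad\Lambda=\pi_0C.
\]
The homotopy of $\End_E(P)$ lies in degrees divisible by $q$. Indexing rows and columns by
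$\ZZ/N$, we have
\[
 \pi_{qk}\End_E(P)\iso\{x\in\mathrm M_N(S):x_{jl}\in S_{k+l-j}\text{ for all }j,l\},
\]
and the product is matrix multiplication. Write $e_{jl}$ for the matrix units and $e_j=e_{jj}$.
The permutation matrix $u=\sum_je_{j,j-1}$ is a unit of degree $q$, and $e_ju=ue_{j-1}$. Thus
$\pi_{qk}C=\Lambda u^k=u^k\Lambda$ for $k\ge0$. The powers of $u$ satisfy the Ore condition in
$\pi_*C$, and
\[
 C/u\we\Lambda,\qquad C[u^{-1}]\we\End_E(P).
\]
The last ring is Morita equivalent to $E$. The same construction applies to $E_p$, with $S$
replaced by its $p$-adic completion.

Given $C$, the following argument is that of~\cite{BL} and~\cite[Section~4.2]{AGH}.

\begin{proposition}\label{prop:devissage}
Transfer and the functor $-\otimes_CP$ give a fiber sequence
$\KK(\Lambda)\to\KK(C)\to\KK(E)$, and all three spectra are connective. The same holds for $E_p$
and its associated rings.
\end{proposition}

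\begin{proof}
In both cases $S$ is a regular noetherian ring of finite Krull dimension. The category of right
$\Lambda$-modules is equivalent to that of $\ZZ/N$-graded $S$-modules, through the decomposition
$X=\bigoplus_jXe_j$. A graded module that is projective as an $S$-module is projective as a
graded module, since one can take the weight zero part of a splitting. So $\Lambda$ is right
noetherian of finite global dimension, and $\KK(\Lambda)$ is connective.

Let $\mathcal T\subseteq\Perf(C)$ be the thick subcategory generated by $\Lambda$.
Theorem~\ref{thm:abg} gives a fiber sequence $\KK(\mathcal T)\to\KK(C)\to\KK(E)$. Every object
$X$ of $\mathcal T$ has $\bigoplus_k\pi_kX$ finitely generated over $\Lambda$. Conversely, a
$C$-module with this property is a finite extension of shifts of finitely generated
$\Lambda$-modules, which are perfect over $\Lambda$, so it lies in $\mathcal T$. The Postnikov
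$t$-structure therefore restricts to a bounded $t$-structure on $\mathcal T$, and
$\Perf(\Lambda)\to\mathcal T$ is $t$-exact and an equivalence on hearts.

The nonconnective $K$-theory of a stable $\infty$-category with a bounded $t$-structure and
noetherian heart is that of the heart~\cite{Ba,AGH}. Hence $\KK(\Lambda)\we\KK(\mathcal T)$.
Finally, a connective $\EE_1$-ring has the same non-positive $K$-groups as its
$\pi_0$~\cite[Theorem~9.53]{BGT}. So $\KK(C)$ is connective, and so is the cofiber $\KK(E)$.
\end{proof}

This proves Theorem~\ref{thm:low}(1). The last result quoted also shows that $B$, $R$, $B_p$, and
$R_p$ have no negative $K$-groups. In the rest of the section we consider only $E$.

\begin{lemma}\label{lem:shift}
The modules $e_j\Lambda$ determine an equivalence $\K(\Zp)^{\oplus N}\we\K(\Lambda)$. Under it,
the composite $\K(\Lambda)\to\K(C)\to\K(\Lambda)$ of transfer and truncation is $1-\alpha$, where
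$\alpha$ permutes the $N$ summands cyclically.
\end{lemma}

\begin{proof}
Polynomial degree in the $v_i$ grades $\Lambda$ by the non-negative integers, with degree zero
part $\Lambda_0=\prod_j\Zp e_j$. Consider the ring map $\Lambda\to\Lambda[z]$ that multiplies the
degree $r$ part by $z^r$. It specializes to the identity at $z=1$ and to the projection onto
$\Lambda_0$ at $z=0$. As $\Lambda$ is regular noetherian,
$\K(\Lambda)\we\K(\Lambda[z])$~\cite[Theorem~8]{Q}. It follows that
$\K(\Lambda_0)\we\K(\Lambda)$.

The composite in question is induced by the $\Lambda$-bimodule $\Lambda\otimes_C\Lambda$. The
fiber $\tau_{\ge q}C$ of $C\to\Lambda$ is free on $u$ as a left $C$-module. So the homotopy of
this bimodule is $\Lambda$ in degree $0$ and $\Lambda u$ in the odd degree $q+1$. Apply additivity
to its Postnikov filtration, and note that $e_j\Lambda u\iso e_{j-1}\Lambda$.
\end{proof}

For a connective $\EE_1$-ring $X$, let $\widetilde\K(X)$ be the fiber of $\K(X)\to\K(\pi_0X)$. The
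cofiber of $1-\alpha$ is $\K(\Zp)\otimes S^1_+$, as one sees by viewing the circle as an $N$-gon.
Proposition~\ref{prop:devissage} and Lemma~\ref{lem:shift} thus give a fiber sequence
\begin{equation}\label{eq:KE}
 \widetilde\K(C)\to\K(E)\to\K(\Zp)\oplus\Sigma\K(\Zp).
\end{equation}

\subsection{The lowest homotopy group of the defect}

We recall Waldhausen's calculation of the first relative $K$-group~\cite[Propositions~1.1
and~1.2]{Wa}. If $X$ is connective and $\pi_jX=0$ for $0<j<q$, then, naturally in $X$,
\begin{equation}\label{eq:wald}
 \pi_j\widetilde\K(X)=0\quad(j\le q),\qquad\pi_{q+1}\widetilde\K(X)\iso\HH_0(\pi_0X;\pi_qX).
\end{equation}
It is stated there for simplicial rings. The proof, which computes the first relative homology
group of $\mathrm{BGL}(X)\to\mathrm{BGL}(\pi_0X)$ and applies the Hurewicz theorem to the plus
constructions, is the same for $\EE_1$-rings. Theorem~\ref{thm:low}(2) follows
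from~\eqref{eq:KE} and~\eqref{eq:wald}.

\begin{lemma}\label{lem:HH0}
The map $\pi_qE=S_1\to\HH_0(\Lambda;\pi_qC)$, $x\mapsto xe_0$, is an isomorphism.
\end{lemma}

\begin{proof}
The matrix trace is a left inverse, so we need only prove surjectivity. An off-diagonal element
$xe_{jl}$ is the commutator $[e_j,xe_{jl}]$. Let $x\in S_1$ be a monomial. If $v_i$ divides $x$,
then
\[
 [v_ie_{j,j+w_i},\,(x/v_i)e_{j+w_i,j}]=xe_j-xe_{j+w_i}.
\]
Since $x$ has weight $1$, the weights $w_i$ of the variables dividing $x$ generate $\ZZ/N$. So
every $xe_j$ has the same class as $xe_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}(3)]
The left action of $R$ on the summands of $P$ gives a ring map $R^{\times N}\to C$. On the zeroth
factor, extension of scalars is the functor $\Perf(R)\to\Perf(C)$ given by the $(R,C)$-bimodule
$Q=e_0C=\tau_{\ge0}\Map_E(P,E)$. Evaluation is an equivalence $Q\otimes_CP\we E$ of
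$(R,E)$-bimodules. So this functor commutes with the functors to $\Perf(E)$, and it carries
$\Perf(B)$ into $\mathcal T$. As $Q\otimes_C\Lambda\we e_0\Lambda$, we obtain a commutative diagram
\[
 \xymatrix{
 \K(B)\ar[r]\ar[d]_{\delta}&\K(R)\ar[r]\ar[d]&\K(\Zp)\ar[d]^{e_0}\\
 \K(\Lambda)\ar[r]&\K(C)\ar[r]&\K(\Lambda).}
\]
By Proposition~\ref{prop:devissage}, the total cofiber of the left square is $D$. That of the
right square is $\Sigma D'$, where $D'=\cofib(\widetilde\K(R)\to\widetilde\K(C))$. If $D''$ is the
total cofiber of the outer rectangle, we get a cofiber sequence $D'\to D\to D''$.
By~\eqref{eq:wald} and Lemma~\ref{lem:HH0}, the groups $\pi_jD'$ vanish for $j\le q$, and
$\pi_{q+1}D'\iso\pi_qE/\pi_qR$. To obtain the same for $D$, we show that $\pi_jD''=0$ for
$j\le q+2$.

The map $\delta$ is induced by the $(B,C)$-bimodule $B\otimes_RQ$. Multiplication by $v_n$ is an
isomorphism $\pi_{qk}Q\to\pi_{q(k+N)}Q$ for $k\ge0$. The non-zero homotopy groups of
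$B\otimes_RQ$ are therefore the modules $e_0\Lambda u^k\iso e_{-k}\Lambda$, in the even degrees
$qk$ with $0\le k<N$. By additivity, $\delta$ is the truncation $\K(B)\to\K(\Zp)$ followed by the
diagonal map to $\K(\Zp)^{\oplus N}$.

Let $Y$ be the pullback of $1-\alpha$ and $e_0$. The homomorphism
\[
 \K_*(\Zp)^{\oplus N}\oplus\K_*(\Zp)\to\K_*(\Zp)^{\oplus N},\qquad(x,y)\mapsto(1-\alpha)x-e_0y,
\]
is surjective, and its kernel consists of the pairs with $x$ diagonal and $y=0$. Hence
$\pi_*Y\iso\K_*(\Zp)$, and $\K(B)\to Y$ induces the truncation map on homotopy groups.
By~\eqref{eq:wald} for $B$, its fiber has no homotopy in degrees at most $q$. This fiber is
$\Sigma^{-2}D''$, which gives the required vanishing.

Finally, $\pi_qE/\pi_qR$ is free on the monomials of degree $q$ in which $v_n$ has negative
exponent. These include $v_1^{1+kN}v_n^{-k}$ for every $k\ge1$.
\end{proof}

\section{Rognes' question}\label{sec:rognes}

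We can now prove the main theorem. The remaining work concerns the heights below $n$.

\begin{proposition}\label{prop:lower}
For $1\le i<n$, the image of the trace $K(i)_*D\to K(i)_*D^{\THH}$ has infinite rank over
$K(i)_*$.
\end{proposition}

\begin{proof}
Write $H_X=K(i)_*\THH(X)$. By Proposition~\ref{prop:collapse}, the map $H_R\to H_E$ induces the
inclusions $\Omega^s_R\subseteq\Omega^s_E$ on graded pieces. It is therefore injective, and
$H_E/H_R$ has a filtration with graded pieces $\Omega^s_E/\Omega^s_R$. The square defining
$D^{\THH}$ is one of $\BPP$-modules, so there is an exact sequence
\[
 \Sigma H_B\to H_E/H_R\to K(i)_*D^{\THH}
\]
whose maps commute with $v_n$. The graded pieces $\Omega^s_B$ of $H_B$ are annihilated by $v_n$
and vanish for $s\ge n$. Hence $v_n^n$ annihilates the kernel of $H_E/H_R\to K(i)_*D^{\THH}$.

For each $k\ge n$ prime to $p$, Propositions~\ref{prop:units} and~\ref{prop:collapse} provide a
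class $y_k\in K(i)_*\KK(E)$ whose trace has filtration at most $1$ and is represented by
\[
 d(v_n^{-k})=-k\,v_n^{-k-1}dv_n.
\]
Let $y=\sum_kc_ky_k$ be a non-trivial homogeneous linear combination over $K(i)_*$. Then $v_n^n$
times the trace of $y$ is represented by $-\sum_kkc_kv_n^{n-k-1}dv_n$. All exponents of $v_n$
here are negative, and the most negative one that occurs has a unit as its coefficient. Recall
that $dv_n$ is part of a basis of $\Omega^1_R$, and that $v_n$ is neither a unit nor a
zero-divisor in $K(i)_*R$. The form is therefore non-zero in $\Omega^1_E/\Omega^1_R$, and $y$ has
non-zero image in $K(i)_*D^{\THH}$. The map $\KK(E)\to D^{\THH}$ factors through $D$, so the
proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $1\le i<n$. The map $\THH(X)\to\THH(X_p)$ is a mod $p$ equivalence for every $\EE_1$-ring
$X$, since it is one in each simplicial degree. Hence $D^{\THH}\to\Dhat^{\THH}$ is a
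$K(i)$-equivalence. The composite $D\to D^{\THH}\to\Dhat^{\THH}$ factors through $\Dhat$, so
Proposition~\ref{prop:lower} shows that both $K(i)_*D$ and $K(i)_*\Dhat$ have infinite rank.

For $i\ge n$, the map $D\to\Dhat$ is a $T(i)$-equivalence by Theorem~\ref{thm:purity}(1), because
$p$-completion is a $T(j)$-equivalence for all $j\ge1$. If $i=n$, then Theorem~\ref{thm:nil} and
Proposition~\ref{prop:nil} show that $K(n)_*D\iso K(n)_*\NK^{(-d)}$ has infinite rank. If $i>n$,
we argue as in~\cite{LMMT}. The rings $B$ and $A$ are acyclic for $T(i-1)$ and $T(i)$ by
Lemma~\ref{lem:etale}, so $L_{T(i)}D=0$ by purity and~\eqref{eq:DA}. Every $T(i)$-acyclic
spectrum is $K(i)$-acyclic, which gives the assertions for both localizations.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The spectra $D$ and $\Dhat$ are connective by Section~\ref{sec:devissage}, and they are non-zero
mod $p$ by Theorem~\ref{thm:main}. Their $p$-completions and their mod $p$ homology are therefore
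non-zero. A non-zero finite $p$-local spectrum also has non-zero mod $p$ homology, and the
K\"unneth formula finishes the proof.
\end{proof}

\begin{remark}
Both halves of the proof need $n>1$, as they must by~\cite{BM}. For $n=1$ the range $1\le i<n$ is
empty. The argument at height $n$ uses a periodicity class $v_{n-1}$ of positive degree, and the
comparison with $\TC$ in Theorem~\ref{thm:purity}(2), which is only available from height $2$ on.
\end{remark}

The sequence~\eqref{eq:KE} is a substitute for~\eqref{eq:local} as a means of calculation. By the
Dundas--Goodwillie--McCarthy theorem~\cite{DGM}, its first term is the fiber of
$\TC(C)\to\TC(\Lambda)$, so $\K(\Erm(n))$ is accessible to trace methods.

One weak form of Rognes' question is not decided by our results. If $V$ is a finite spectrum of
type $i$ with $1\le i\le n$, then $V\otimes D$ is not $K(i)$-acyclic, so it has non-zero homotopy
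groups in arbitrarily high degrees. If $V$ has type $n+1$, we have shown only that $V\otimes D$
is non-zero.

\begin{question}
Is $V\otimes D$ bounded above when $V$ is a finite spectrum of type $n+1$?
\end{question}

\end{document}
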